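\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{re}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\sO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand\pf{\noindent{\bf Proof: }}

\begin{document}
\title{THE CORE OF A GEOMETRIC ORBIFOLD IN ARBITRARY CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{INTRODUCTION}

\subsection{Abstract}

Campana's core splits a complex orbifold into special fibres and a base of general type. We construct the core, with a canonical decomposition, for every normal projective orbifold over an algebraically closed field of any characteristic. It is separable, its geometric generic fibre is special, and its base is of ``weak general type''. For smooth orbifolds in characteristic zero this last condition is equivalent to general type, and one recovers Campana's fibration.

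Using the recent existence theorem for good minimal models over $\bC$, we then show that the base is of general type in the original sense once the characteristic exceeds a bound. The bound depends on the dimension and the degree, but not on the multiplicities. Examples show that it can be neither removed nor made independent of the degree.

\subsection{Introduction}

The central theorem of [Ca07] (Th\'eor\`eme 9.1, numbered 10.1 in the published version) attaches to a smooth compact K\"ahler orbifold $(X|\Delta)$ a unique fibration of general type with special general fibres, its {\it core}. Earlier forms are in [Ca04] and [Lu02]. In [Ca07, \S10] the core is decomposed as $(M\circ r)^n$, assuming the conjecture $C^{orb}_{n,m}$, of which a proof has now been announced in [OAI26a]. Finiteness of the fibrations of general type is studied in [BJR26].

All of this is in characteristic zero. The construction of the core rests on the additivity of canonical dimensions over a base of general type, and additivity fails in positive characteristic [CEKZ21]. We know of no earlier construction of the core there. The present text gives one, for projective orbifolds.

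Let $f:X\dashrightarrow Y$ be a separable fibration, and let $L_f$ be the orbifold saturation of $f^*K_Y$. As in [Ca07], $f$ is {\it of general type} if it can be recovered from the sections of the multiples of $L_f$. An orbifold is {\it special} if it has no such fibration except the constant one.

We say that a fibration is {\it of weak general type} if it can be recovered in the same way from the saturated determinant of some subsheaf of a direct sum of sheaves of forms coming from $Y$. An orbifold with no non-constant fibration of this kind is {\it strongly special}, and is in particular special. Precise definitions are in \S\S\ref{conv} and \ref{defs}.

\begin{theorem}\label{A} Let $(X|\Delta)$ be a normal projective orbifold of dimension $n$ over an algebraically closed field. There is a unique fibration $c:X\dashrightarrow C$ of weak general type which dominates all the others. We call it the core. It has the following properties.

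1. It is separable, and its geometric generic fibre is strongly special.

2. It is the composite of a canonical chain of separable fibrations
$$X=C_0\dashrightarrow C_1\dashrightarrow\dots\dashrightarrow C_n=C.$$
On the geometric generic fibre of $X\dashrightarrow C_{j+1}$, every separable fibration $g$ which factors through the corresponding fibre of $C_j\dashrightarrow C_{j+1}$ has $\kappa(L_g)\leq0$.

3. If $(X|\Delta)$ is smooth, every generically smooth fibration with strongly special geometric generic fibre dominates $c$.

4. If $(X|\Delta)$ is smooth and the characteristic is zero, weak general type is equivalent to general type, and $c$ is Campana's core.
\end{theorem}

In large characteristic, Campana's statement holds with its original notion of general type.

\begin{theorem}\label{B} For all $n,d$ there is an integer $p_0(n,d)$ with the following property. Let $(X|\Delta)$ be a smooth projective orbifold of dimension $n$ over an algebraically closed field of characteristic $0$ or $p>p_0(n,d)$. Suppose that $X$ and the support of $\Delta$ have degree at most $d$ in some projective embedding. Then:

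1. The core is of general type, almost holomorphic and generically smooth.

2. All its fibres over a dense Zariski open subset of $C$ are smooth, strongly special orbifolds.

3. It is the only generically smooth fibration of general type with special geometric generic fibre.
\end{theorem}

The proof shows that the core commutes with reduction modulo almost all primes (Theorem \ref{red}). Both restrictions on $p$ in Theorem \ref{B} are necessary:

\begin{theorem}\label{C} Over every algebraically closed field of characteristic $p>0$:

1. There is a smooth projective variety, with $\Delta=0$, having no generically smooth fibration of general type with special geometric generic fibre. Moreover, none of its fibrations of general type dominates all the others.

2. There is a smooth orbifold surface with the first of these two properties. Thus $p_0(2,d)$ cannot be independent of $d$.
\end{theorem}

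So some weakening of general type is unavoidable in Theorem \ref{A}.

Theorems \ref{A} and \ref{C} use only published results. Theorem \ref{B} also uses the existence of good minimal models over $\bC$, stated in \ref{gmm}, which is at present available in preprints.

Our definition is suggested by two earlier results. One is the criterion of Campana and P\u aun [CP19]: a complex orbifold is of general type if a tensor power of its cotangent bundle contains a big line bundle. The other is Koll\'ar's use of such subsheaves in characteristic $p$ [Ko95]. The separability of the core has a precedent in Shen's quotient by free rational curves [Sh10]. Its proof uses an observation found in [JW21], that an inseparable fibration carries divisors which move along its fibres. The variety of Theorem \ref{C}.1 is a resolution of a fibre product of Raynaud surfaces, a construction taken from [CEKZ21].

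In \S2 we attach divisors to spaces of forms and compare them with those of a generic fibre. In \S3 we define weak general type and treat characteristic zero. The core is built in \S4 as the limit of a decreasing sequence of subfields, with no use of additivity or of resolution of singularities. Theorem \ref{B} is proved in \S5 and Theorem \ref{C} in \S6. In \S7 we state what remains open.

\section{FORMS ON AN ORBIFOLD}

\subsection{Orbifolds and fibrations}\label{conv}

Let $k$ be algebraically closed, of characteristic $p\geq0$. An {\bf orbifold} $(X|\Delta)$ is a normal projective variety with a divisor $\Delta=\sum a_DD$ whose coefficients $a_D=1-1/m_D$ lie in $[0,1]\cap\bQ$. It is {\bf smooth} if $X$ is smooth and $\lceil\Delta\rceil$ has simple normal crossings. A {\bf modification} is a birational morphism $X'\to X$, with $X'$ normal and projective. We give $X'$ the sum $\Delta'$ of the strict transform of $\Delta$ and the reduced exceptional divisor.

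Put $E=k(X)$ and $\Omega_E=\Omega_{E/k}$. All subfields of $E$ considered contain $k$. A {\bf fibration} is a dominant map $f:X\dashrightarrow Y$ such that $K=k(Y)$ is algebraically closed in $E$. We identify it with $K$. It {\bf dominates} the fibrations whose fields are contained in $K$. It is {\bf separable} if $E\otimes_K\Omega_K\to\Omega_E$ is injective. In that case $\bar M:=M\otimes_K\bar K$ is a field whenever $K\subset M\subset E$.

Let $f$ be separable, and choose a modification on which it is a morphism. The {\bf geometric generic fibre} $\bar F$ is the normalisation of $X'\times_Y{\rm Spec}\,\bar K$. It is an orbifold over $\bar K$: each prime divisor receives the coefficient of the divisor of $X'$ below it. Theorem \ref{A}.1--2 holds for any choice of $X'$.

We call $f$ {\bf generically smooth} if, for some $X'$, the generic fibre is smooth over $K$ and $\lceil\Delta'\rceil$ has relative simple normal crossings on it. We then use such an $X'$ to define $\bar F$. In characteristic zero every fibration is generically smooth.

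\subsection{The divisor of a determinant}

For a subfield $M\subset E$, let $A(M)\subset\bigwedge^\bullet\Omega_E$ be the $E$-subalgebra generated by the $dx$, $x\in M$. An {\bf $M$-determinant} is a generator $s$ of the line $\det S$, where $S$ is an $E$-subspace of $A(M)^{\oplus N}$ for some $N$. Here $\det S$ is the determinant of a vector space; the product of forms is not involved.

Let $D$ be a prime divisor, with local ring $\sO_D$. For an $\sO_D$-lattice $\Lambda$ in $\bigwedge^\bullet\Omega_E$, let $\ord(s;\Lambda)$ be the order of $s$ with respect to $\det(S\cap\Lambda^{\oplus N})$. We use the lattice $\Lambda^0_D$ of regular forms and the lattice $\Lambda^1_D$ of forms with logarithmic poles along $D$.

\begin{definition} We put
$$v_D(s)=(1-a_D)\ord(s;\Lambda_D^0)+a_D\ord(s;\Lambda_D^1),\qquad \dv_\Delta(s)=\sum_Dv_D(s)D.$$
The $\bQ$-linear equivalence class of $\dv_\Delta(s)$ is denoted $L_\Delta(S)$, or $L(S)$.
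\end{definition}

Let $\rho_D(S)$ be the rank over $k(D)$ of the residue map on $S\cap(\Lambda^1_D)^{\oplus N}$. The kernel of the residue is $\Lambda^0_D$, so
\begin{equation}\label{res}
v_D(s)=\ord(s;\Lambda^1_D)-(1-a_D)\rho_D(S).
\end{equation}
Thus $\dv_\Delta(s)$ increases with $\Delta$. Clearly $L(S\oplus S')=L(S)+L(S')$. If the ambient space has a finite filtration by subspaces, then $\gr(S\cap\Lambda^{\oplus N})\subset\gr S\cap\gr\Lambda^{\oplus N}$. Hence
\begin{equation}\label{gr}
\ord(s;\Lambda)\leq\ord(\gr s;\gr\Lambda).
\end{equation}

Let $f$ be a separable fibration with field $K$, and $t_1,\dots,t_r$ a separating transcendence basis of $K$. We put $\omega_K=dt_1\wedge\dots\wedge dt_r$ and $L_f=L_K=L(E\omega_K)$. On a smooth orbifold, the divisors $\lfloor j\dv_\Delta(\omega_K)\rfloor$ define the saturated sheaves of [Ca07, \S4.1]. For the identity, $L_E=K_X+\Delta$.

\begin{lemma}\label{mod} If $u:X'\to X$ is a modification of a smooth orbifold, then $\dv_{\Delta'}(s)\geq u^*\dv_\Delta(s)$.
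\end{lemma}

\pf Put $B=\lceil\Delta\rceil$ and $m=\dim S$, and let $h$ be a local equation of $\dv_B(s)$. Then $s/h$ is a section of the locally free sheaf $\bigwedge^m(\Omega_X^\bullet(\log B)^{\oplus N})$. Logarithmic forms pull back to logarithmic forms. So $v_{D'}(s)=\ord(s;\Lambda^1_{D'})\geq\ord_{D'}h$ for every exceptional divisor $D'$. We conclude since $\dv_B(s)\geq\dv_\Delta(s)$ $\square$

\subsection{Comparison with the generic fibre}

Let $K$ be a separable fibration. A prime divisor $D$ of $X$ is {\bf horizontal} if $K\subset\sO_D$. Then $v_D(\omega_K)\geq0$. We call $D$ {\bf good} if it is horizontal and $v_D(\omega_K)=0$. All but finitely many horizontal divisors are good. On a model exhibiting generic smoothness, all of them are.

If $D$ is good, the $dt_i$ are part of a basis of the regular $1$-forms at $D$, so $\sO_D$ is essentially smooth over $K$. If moreover $a_D>0$, they remain independent on $D$. They are then also part of a basis of the logarithmic $1$-forms, and $k(D)$ is separable over $K$.

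Consider the lattices which occur in $v_D$ with a non-zero weight, and their images in $\bigwedge^\bullet\Omega_{E/K}$, which we call the relative lattices. For $D$ good, we obtain two facts.

(i) The relative lattices commute with extension of $K$.

(ii) They are the inverse images of the absolute lattices under the injection $\theta\mapsto\omega_K\wedge\theta$.

Let $F^\circ$ be an open subset of the generic fibre, smooth over $K$, whose prime divisors are exactly the good ones.

\begin{lemma}\label{fib} Let $K\subset M\subset E$.

1. For every $M$-determinant $s$, there is an $\bar M$-determinant $\bar s$ on $\bar F$ such that $\dv(\bar s)$ is at least the pull-back of $\dv(s)$ on $F^\circ_{\bar K}$.

2. Let $\bar s$ be an $\bar M$-determinant, $K'/K$ a sufficiently large finite extension, and $\nu:F^\circ_{K'}\to F^\circ$ the projection. On $F^\circ_{\bar K}$, the divisor $\dv(\bar s)$ is the pull-back of a divisor $\Sigma$ of $F^\circ_{K'}$. There is an $M$-determinant $s$ with $\dv(s)|_{F^\circ}=\nu_*\Sigma$.
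\end{lemma}

\pf Let $A(M/K)$ be the image of $A(M)$ in $\bigwedge^\bullet\Omega_{E/K}$. Then $A(\bar M)=A(M/K)\otimes_K\bar K$.

{\bf Assertion 1.} Filter $\bigwedge^\bullet\Omega_E$ by the powers of the ideal $(dt_1,\dots,dt_r)$. Then $\gr A(M)=A(M/K)^{\oplus2^r}$. At a good divisor, the graded lattices are sums of relative lattices. Take $\bar s=\gr s$, and apply (\ref{gr}) and (i).

{\bf Assertion 2.} Choose $K'$ so that $\bar s$ is the determinant of a basis $s_1,\dots,s_m$ of a subspace $S'\subset A(M/K)^{\oplus N}\otimes_KK'$ over $E'=E\otimes_KK'$. By (i), this determinant has a divisor $\Sigma$ on $F^\circ_{K'}$ which pulls back to $\dv(\bar s)$.

Let $b_1,\dots,b_h$ be a basis of $K'/K$. It makes $S'$ an $E$-subspace of $A(M/K)^{\oplus Nh}$. Multiplication by $\omega_K$ then embeds it in $A(M)^{\oplus Nh}$. Let $s$ be the determinant of its $E$-basis $(b_js_i)$.

Let $D$ be good, and $\Lambda$ one of its relative lattices. The ring $\sO_D\otimes_KK'$ is a regular semi-local domain of dimension one, hence principal. So $S'\cap(\Lambda^{\oplus N}\otimes_K K')$ has a basis $(e_i)$ over it, and has the basis $(b_je_i)$ over $\sO_D$. If $\det(s_i)=\lambda\det(e_i)$, then
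$$s=\Nm_{E'/E}(\lambda)\det(b_je_i).$$
With (ii), this gives the formula along $D$ $\square$

\section{FIBRATIONS OF GENERAL TYPE}

\subsection{Definitions}\label{defs}

A class $L$ {\bf controls} a function $x\in E$ if some effective $G\sim_\bQ L$ contains all the poles of $x$ in its support. Let $\Phi(M)=\Phi_X(M)$ be the set of functions controlled by at least one class $L(S)$ with $S\subset A(M)^{\oplus N}$. It increases with $M$.

\begin{lemma} $\Phi(M)$ is a subfield, algebraically closed in $E$.
\end{lemma}

\pf It contains $k$. Since $L(S\oplus S')=L(S)+L(S')$, finitely many elements $x_i$ of $\Phi(M)$ have their poles in a single $G$. So has every element of $E$ integral over $k[x_1,x_2,\dots]$. Finally, if $G$ contains the poles of $x\neq0$, then $G+\varepsilon\dv(x)$ is effective and contains the poles of $1/x$, for small $\varepsilon>0$ $\square$

\medskip
Averaging instead of adding, one sees that the functions controlled by a fixed effective class $L$ also form such a field. It is the field of the Iitaka map of $L$.

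\begin{definition} A fibration $K$ is {\bf of general type} if it is separable and $L_K$ controls every element of $K$. It is {\bf of weak general type} if $K\subset\Phi(K)$. The constant fibration has both properties. An orbifold is {\bf special} (resp. {\bf strongly special}) if it has no other fibration of general type (resp. of weak general type).
\end{definition}

On a smooth complex orbifold, the ratios of sections of the multiples of $L_f$ lie in $K$ [Ca07, \S4.1]. Our definition of general type is then Campana's condition $\kappa(L_f)=\dim Y$.

\begin{example}\label{neg} Call a polarised orbifold {\bf semi-negative} if $\deg L(S)\leq0$ for all $S$. By (\ref{gr}), it is enough to check this for $N=1$. Then $\Phi(E)=k$, so the orbifold is strongly special. Abelian varieties, and orbifold curves with $\deg(K_X+\Delta)\leq0$, are examples in every characteristic.
\end{example}

\begin{lemma}\label{func} 1. Let $X\dashrightarrow X_1$ be a birational map whose inverse contracts no divisor, and give $X_1$ the direct image of $\Delta$. Then $\Phi_X(M)\subset\Phi_{X_1}(M)$.

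2. A modification of a smooth orbifold does not change the set of functions controlled by $L(S)$.

3. Let $K$ be a separable fibration given by a morphism all of whose horizontal divisors are good. Then $\Phi_X(M)\subset\Phi_{\bar F}(\bar M)$ for every $M\supset K$.
\end{lemma}

\pf For 1, take the direct image of $G$. For 2, use 1 and \ref{mod}. For 3, use \ref{fib}.1 $\square$

\subsection{The orbifold base of a tame fibration}

Let $f:(X|\Delta)\to Y$ be a separable fibration which is a morphism of smooth projective varieties. For a prime divisor $D$ mapping onto a divisor $Q$, let $e_D$ be its multiplicity in $f^*Q$. The {\bf orbifold base} $(Y|\Delta_Y)$ of [Ca07, \S3.1] gives $Q$ the coefficient
$$b_Q=\min_{f(D)=Q}\Big(1-\frac{1-a_D}{e_D}\Big).$$
We call $f$ {\bf tame} if all horizontal divisors are good, all the $e_D$ are non-zero in $k$, and all the extensions $k(D)/k(Q)$ are separable.

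\begin{lemma}\label{base} Let $f$ be tame.

1. If $M\subset k(Y)$ is of weak general type on $(X|\Delta)$, it is so on $(Y|\Delta_Y)$.

2. Suppose that $(X|\Delta)\to(X_0|\Delta_0)$ is a modification which contracts every divisor whose image in $Y$ has codimension at least two. If $K_Y+\Delta_Y$ is big, then $k(Y)$ is of general type on $(X_0|\Delta_0)$.
\end{lemma}

\pf Put $K=k(Y)$. First let $s$ be a determinant defined on $Y$, and let $D$ map onto $Q$. By tameness, $\Lambda^1_Q\otimes\sO_D$ is a direct summand of $\Lambda^1_D$. The residue along $D$ of a form coming from $Y$ is $e_D$ times the pull-back of its residue along $Q$, and this pull-back is injective. So $\rho_D=\rho_Q$, and (\ref{res}) gives
\begin{equation}\label{tame}
v_D(s)=e_D\ord(s;\Lambda_Q^1)-(1-a_D)\rho_Q\ \geq\ e_Dv_Q(s).
\end{equation}
Equality holds if $D$ computes $b_Q$.

{\bf Assertion 1.} Let $x\in M$. Choose an $M$-determinant $s$ and an effective divisor $G=\dv_\Delta(s)+\frac1j\dv(\psi)$ containing the poles of $x$. The products of the $dt_i$ give a basis of $A(K)^{\oplus N}$. Let $\phi_I$ be the Pl\"ucker coordinates of $s$ in this basis. After rescaling $s$ and $\psi$, one of them equals $1$.

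At a good divisor, $v_D(s)=\min_I\ord_D\phi_I$. So the functions $\psi\phi_I^j$ have no horizontal poles, and lie in $K$. Hence $\psi$ and all the $\phi_I$ lie in $K$, and $s$ is an $M$-determinant on $Y$. By the case of equality in (\ref{tame}), the divisor $\dv_{\Delta_Y}(s)+\frac1j\dv(\psi)$ is effective and contains the poles of $x$.

{\bf Assertion 2.} Let $x\in K$. Choose an effective divisor $\dv_{\Delta_Y}(\omega_K)+\frac1j\dv(\psi)$ on $Y$ containing its poles. Every prime divisor of $X_0$ is horizontal or maps onto a divisor of $Y$. By (\ref{tame}), $\dv_{\Delta_0}(\omega_K)+\frac1j\dv(\psi)$ is effective and contains the poles of $x$ $\square$

\medskip
In characteristic zero, let $(X|B)$ be smooth with $B$ reduced. By flattening and resolution [Ca07, \S3.2], every fibration has a {\bf neat model}. This is a morphism $f:X'\to Y$, defined on a smooth modification $(X'|B')$, which satisfies the contraction hypothesis of \ref{base}.2. We may require that $f$ be smooth, and that $B'$ have relative simple normal crossings, outside a simple normal crossing divisor $B_Y$. One such model serves for all $\Delta\leq B$, and $\Delta_Y\leq B_Y$.

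\subsection{Characteristic zero}

We use [CP19, Theorem 1.3]. Let $(Y|\Theta)$ be a smooth complex projective orbifold with $K_Y+\Theta$ pseudo-effective, and let $\pi$ be an adapted cover. Then every quotient of a tensor power of $\pi^*\Omega^1(Y,\Theta)$ has non-negative degree on $\pi^*\alpha$, for every movable class $\alpha$. By the Lefschetz principle, the consequences below hold over any $k$ of characteristic zero.

\begin{lemma}\label{cp} Under these hypotheses, $(\dim S)(K_Y+\Theta)-L_\Theta(S)$ is pseudo-effective for every $S$.
\end{lemma}

\pf Put $\mathcal A=\bigwedge^\bullet\pi^*\Omega^1(Y,\Theta)$. Above a divisor $D=\{y=0\}$, this bundle is generated by $\Lambda_D^0$ and $y^{1-a_D}\Lambda^1_D$.

Choose a basis of $S\cap(\Lambda^1_D)^{\oplus N}$ in which $\rho_D$ elements have independent residues and the others have residue zero. Multiply the former by $y^{1-a_D}$. This gives a basis of the saturated subsheaf $\mathcal S\subset\mathcal A^{\oplus N}$ defined by $S$. By (\ref{res}), $\det\mathcal S=\pi^*L(S)$.

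The product of forms identifies $\mathcal A$ with $\mathcal A^\vee\otimes\pi^*(K_Y+\Theta)$. So $\mathcal S^\vee\otimes\pi^*(K_Y+\Theta)$ is a quotient of $\mathcal A^{\oplus N}$ in codimension one. It is therefore filtered by quotients of tensor powers, and has non-negative degree on every $\pi^*\alpha$. The duality theorem of [BDPP13] concludes $\square$

\begin{proposition}\label{zero} On a smooth orbifold in characteristic zero, every fibration of weak general type is of general type.
\end{proposition}

\pf We may assume the fibration non-constant. Take a neat model, with base $(Y|\Delta_Y)$. By \ref{func}.2 and \ref{base}.1, some class $L_{\Delta_Y}(S)$ controls all of $k(Y)$, and so is big.

We now argue as in [CP19]. Let $H$ be a general very ample divisor with $K_Y+H$ ample. Let $\tau\in[0,1)$ be the least number such that $K_Y+\Delta_Y+\tau H$ is pseudo-effective. For rational $a\in(\tau,1]$, Lemma \ref{cp} and monotonicity show that
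$$(\dim S)(K_Y+\Delta_Y+aH)-L_{\Delta_Y}(S)$$
is pseudo-effective. In the limit, $K_Y+\Delta_Y+\tau H$ is big. So $\tau=0$, and \ref{base}.2 applies $\square$

\section{THE CORE OF AN ORBIFOLD}

In this section the characteristic is arbitrary, and $X$ is only assumed normal.

\subsection{The elementary reduction}

\begin{proposition}\label{step} Let $M\subset E$ be a subfield such that $\Phi(M)\subset M$.

1. The fibration $\Phi(M)$ is separable.

2. Let $K\subset\Phi(M)$ be a separable fibration, with geometric generic fibre $\bar F$. Then $\Phi_{\bar F}(\bar M)\subset\Phi(M)\otimes_K\bar K$.
\end{proposition}

\pf Call a prime divisor of $X$ {\it absorbed} if it lies in the support of an effective $G\sim_\bQ L(S)$, for some $S\subset A(M)^{\oplus N}$. Then $\Phi(M)$ consists of the functions all of whose poles are absorbed. In particular, $\Phi(M)\subset\sO_D$ if $D$ is not absorbed. We use the following principle.

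\medskip
$(*)$ {\it Let $G\sim_\bQ L(S)$, with $S\subset A(M)^{\oplus N}$. If the components of $G$ with negative coefficient are absorbed, then all its components are absorbed.}
\medskip

Indeed, add to $G$ a large integral multiple of an effective divisor of the same kind which contains its negative components.

{\bf Assertion 1.} We may assume $p>0$. Put $K=\Phi(M)$. Choose $t_1,\dots,t_r\in K$ whose differentials form a basis of the span of $dK$ in $\Omega_E$. We must show that $K$ has transcendence degree at most $r$. For $u\in K$, write
$$du=\sum_i\partial_i(u)\,dt_i,\qquad\partial_i(u)\in E.$$

The forms $\omega=dt_1\wedge\dots\wedge dt_r$ and $\partial_i(u)\omega$ are products of differentials of elements of $K$. So they are regular along every divisor which is not absorbed. If $\partial_i(u)\neq0$, then by $(*)$ all the components of their divisors are absorbed. Hence $\partial_i(u)\in K$.

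Thus the $\partial_i$ are derivations of $K$. They are the restrictions of derivations $\delta_i$ of $E$ dual to the $dt_i$. The derivations $[\delta_i,\delta_j]$ and $\delta_i^p$ kill $t_1,\dots,t_r$, and therefore kill $K$. So the $\partial_i$ commute and satisfy $\partial_i^p=0$.

Let $K_i$ be the common kernel of $\partial_1,\dots,\partial_i$, with $K_0=K$. On $K_{i-1}$, the operator $\partial_i$ is $K_i$-linear, its kernel has dimension one, and its $p$-th power vanishes. So $[K_{i-1}:K_i]\leq p$. Moreover $K_r=K\cap E^p=K^p$, because $K$ is algebraically closed in $E$. Therefore
$$p^{\,{\rm trdeg}\,K}=[K:K^p]\leq p^r.$$

{\bf Assertion 2.} A divisor which is not absorbed is horizontal for $K$. By $(*)$ applied to $\dv_\Delta(\omega_K)$, it is good.

Let $x\in\Phi_{\bar F}(\bar M)$. Choose an $\bar M$-determinant $\bar s$ and an effective divisor $\dv(\bar s)+\frac1j\dv(\psi)$ containing the poles of $x$. Take $K'$ and $s$ as in \ref{fib}.2, with $x$ and $\psi$ in $E'=E\otimes_KK'$. Consider
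$$G=\dv_\Delta(s)+\tfrac1j\dv(\Nm_{E'/E}\psi).$$
Its coefficient is non-negative at every good divisor. It is positive at every good divisor lying under a pole of $x$. By $(*)$, the latter divisors are absorbed.

So $x$ is integral over $\sO_D$ for every $D$ which is not absorbed. The coefficients of its characteristic polynomial over $E$ therefore lie in $\Phi(M)$. By assertion 1 the extension $E/\Phi(M)$ is regular, so $\Phi(M)\otimes_K\bar K$ is algebraically closed in $\bar E$. Hence it contains $x$ $\square$

\subsection{Construction and decomposition}

\noindent{\bf Proof of Theorem \ref{A}:} Put $M_0=E$ and $M_{j+1}=\Phi(M_j)$. Since $\Phi$ is monotone, this is a decreasing sequence of subfields, all algebraically closed in $E$. The transcendence degree drops at each strict inclusion, and the sequence is constant after the first equality. So $M_n=M_{n+1}$.

Let $C_j$ be a model of $M_j$, and let $c$ be the fibration $M_n$. It is of weak general type. If $K$ is of weak general type, then $K\subset\Phi^n(K)\subset M_n$. This gives existence and uniqueness.

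By \ref{step}.1, $E$ is separable over each $M_j$. So $M_j$ is separable over $M_{j+1}$.

{\bf Assertion 1.} Take $K=M_n$. By \ref{step}.2 and induction, $\Phi_{\bar F}^j(\bar E)\subset\bar M_j$ for all $j$. So $\Phi^n_{\bar F}(\bar E)=\bar K$, and $\bar F$ is strongly special.

{\bf Assertion 2.} Take $K=M_{j+1}$. By \ref{step}.2, $\Phi_{\bar F}(\bar M_j)=\bar K$. For $g$ as in the statement, $L_g$ thus controls no non-constant function.

{\bf Assertion 3.} Let $K$ be such a fibration, and let $M$ be the compositum $M_nK$. By \ref{func}.2--3, $M_n\subset\Phi_{\bar F}(\bar M)$. So the algebraic closure of $\bar M$ in $\bar E$ is of weak general type on $\bar F$. It equals $\bar K$, whence $M_n\subset K$.

{\bf Assertion 4.} Apply \ref{zero}, and recall that Campana's core is the greatest fibration of general type [Ca07, \S9.1] $\square$

\section{LARGE CHARACTERISTIC}

We use the following result, proved in the preprints [OAI26b] and [OAI26c]. A shorter proof, which uses the nonvanishing argument of [OAI26b], is in [HJL26].

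\begin{theorem}\label{gmm} A complex projective log canonical pair with rational boundary and pseudo-effective log canonical divisor has a good minimal model.
\end{theorem}

In particular, log canonical rings are finitely generated. For a smooth orbifold, the model is reached by a minimal model program with scaling [Bi12, Theorem 4.1], so it extracts no divisor.

\subsection{Reduction of semi-negative orbifolds}

Finitely many complex varieties, divisors and maps are defined over a finitely generated ring $R\subset\bC$. An index $t$ denotes base change by a homomorphism $t$ from $R$ to an algebraically closed field. A property holds {\bf for almost all $t$} if it holds for all $t$ once $R$ is suitably enlarged. Normality, smoothness, irreducibility, codimensions, multiplicities and geometric integrality of generic fibres are preserved for almost all $t$. So is the tameness of a neat model.

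\begin{re}\label{rel} Let $G$ be the geometric generic fibre of a complex fibration $Y\to Z$. It is defined over $\overline{\bC(Z)}$, a field isomorphic to $\bC$. Suppose that almost all reductions of $G$ have some property. Then, for almost all $t$, so have all the geometric fibres of $Y_t\to Z_t$ over a dense open subset of $Z_t$.

Indeed, the ring of definition $R_1$ of $G$ may be assumed to contain the ring of an affine open subset of the model of $Z$. The image of ${\rm Spec}\,R_1$ then contains a dense open set, and the geometric points of this set lift to $R_1$.
\end{re}

The next lemma is a form of the openness of semistability which is uniform in the multiplicities.

\begin{lemma}\label{open} Let $G$ be a normal polarised complex variety, and $B=\sum B_i$ a reduced divisor on it. For almost all $t$, and simultaneously for all $\Theta\leq B$, the orbifold $(G_t|\Theta_t)$ is semi-negative if $(G|\Theta)$ is.
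\end{lemma}

\pf On the model of $G$, choose a flat coherent sheaf $\mathcal A$ equal to $\Omega^\bullet(\log B)$ outside a set of codimension two in every fibre. A space $S$ of forms on $G_t$ defines a subsheaf $\mathcal S\subset\mathcal A_t$ with torsion-free quotient. By (\ref{res}),
$$\deg L_\Theta(S)=\deg\mathcal S-\sum_i(1-a_i)\rho_{B_i}(S)\deg B_i.$$
So only the subsheaves with $\deg\mathcal S>0$ matter, whatever $\Theta$ is.

By Grothendieck's lemma [Gr61, 2.5], the torsion-free quotients of the $\mathcal A_t$ whose degrees are bounded above form a bounded family. Our subsheaves are thus parametrised by a constructible subset of a Quot scheme of finite type over $R$. On this subset, the tuple $(\deg\mathcal S,(\rho_{B_i}(S))_i)$ is a constructible function.

This function takes finitely many values. Each value occurs over a constructible subset of ${\rm Spec}\,R$. After localising $R$, every value which occurs for some $t$ also occurs over $\bC$. We conclude by \ref{neg} $\square$

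\subsection{Orbifolds which are not of general type}

\begin{proposition}\label{geo} Let $(Y|B)$ be a smooth complex orbifold of positive dimension, with $B$ reduced. To each $\Theta\leq B$ for which $K_Y+\Theta$ is not big, one can attach a fibration $g_\Theta:Y\dashrightarrow Z$ with $\dim Z<\dim Y$, in such a way that:

1. Only finitely many fibrations occur.

2. For almost all $t$, and simultaneously for all these $\Theta$, one has $\Phi(k(Y_t))\subset k(Z_t)$ on $(Y_t|\Theta_t)$.
\end{proposition}

\pf After adding a general ample divisor to $B$, we may assume that $K_Y+B$ is big.

{\bf Step 1.} {\it The rational $\Theta\leq B$ with $\kappa(K_Y+\Theta)\geq0$ are the rational points of a rational polytope $P$.} This is part of the geography of models of [SC11]. We deduce it from \ref{gmm} by the device of [BCHM10, Corollary 1.1.9].

Let $\Theta_1,\dots,\Theta_v$ be the reduced divisors $\leq B$. Let $\pi:W=\bP(\bigoplus\sO(\Theta_i))\to Y$, and let $T=\sum T_i$ be the sum of the coordinate hyperplanes. Then $K_W+T\sim\pi^*K_Y$. The divisors $T_i+\pi^*\Theta_i$ belong to $|\sO(1)|$. Let $\Gamma$ be a general member of the system which they span.

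The pair $(W,T+T_i+\pi^*\Theta_i)$ is log canonical off $T_i$, and the $T_i$ have no common point. So $(W,T+\Gamma)$ is log canonical, by Bertini's theorem on a log resolution. Its log canonical ring is
$$\bigoplus_{j_1,\dots,j_v\geq0}H^0\Big(Y,\sum_ij_i(K_Y+\Theta_i)\Big).$$
This ring is finitely generated. Take for $P$ the convex hull of the points $\sum j_i\Theta_i/\sum j_i$ given by the multidegrees of homogeneous generators.

{\bf Step 2.} Suppose that $K_Y+\Theta$ is not big. Let $\Theta'\geq\Theta$ be the first point of $P$ on the segment from $\Theta$ to $B$. It is rational. Since bigness is open, $K_Y+\Theta'$ is not big. The same is then true at every point of the face $P'$ of $P$ which contains $\Theta'$ in its relative interior.

For each such face $P'$, fix a rational point $\Theta_0$ of its relative interior. Let $Y\dashrightarrow Y^m$ be a good minimal model of $(Y|\Theta_0)$, and $g:Y^m\to Z$ its Iitaka fibration. Then $\dim Z<\dim Y$. We put $g_\Theta=g$. It depends only on $P'$, which proves assertion 1.

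{\bf Step 3.} Polarise $Y^m$, and let $\gamma$ be a general complete intersection curve in a general fibre of $g$. It lies in the open set where $Y^m\dashrightarrow Y$ is an open immersion. So it defines a movable class on $Y$, and $(K_Y+\Theta_0)\cdot\gamma=0$.

The affine function $\Xi\mapsto(K_Y+\Xi)\cdot\gamma$ is non-negative on $P'$ and vanishes at a point of its relative interior. Hence it vanishes at $\Theta'$. By \ref{cp}, for every $S$,
$$L_\Theta(S)\cdot\gamma\leq L_{\Theta'}(S)\cdot\gamma\leq0.$$
Give $Y^m$ the direct image of $\Theta$. All its horizontal divisors are good, as the characteristic is zero. By \ref{fib}.2, the geometric generic fibre of $g$ is semi-negative.

{\bf Step 4.} For almost all $t$, the inverse of $Y_t\dashrightarrow Y^m_t$ contracts no divisor, and $g_t$ is a separable fibration. Its generic fibre is smooth in codimension one, and the horizontal components of $B_t$ are generically smooth over $Z_t$. So all its horizontal divisors are good. By \ref{open} and \ref{rel}, its geometric generic fibre is semi-negative for all the $\Theta$ attached to $P'$.

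Put $K=k(Z_t)$. By \ref{func}.1, \ref{func}.3 and \ref{neg}, we get $\Phi(k(Y_t))\subset\bar K\cap k(Y_t)=K$ $\square$

\subsection{Reduction of the core}

\begin{theorem}\label{red} Let $(X|B)$ be a smooth complex projective orbifold, with $B$ reduced. The orbifolds $(X|\Delta)$ with $\Delta\leq B$ have only finitely many cores. For almost all $t$, and simultaneously for all $\Delta\leq B$:

1. The core of $(X_t|\Delta_t)$ is the reduction of the core of $(X|\Delta)$.

2. It is of general type. On the reduction of a neat model, its orbifold base has big canonical divisor.

3. It is almost holomorphic and generically smooth. Its fibres over a dense open subset of the base are smooth and strongly special.
\end{theorem}

For the finiteness statement over $\bC$, compare [BJR26].

\medskip
\pf Given $\Delta$, we define fibrations $f_j:X\dashrightarrow Y_j$, starting with the identity. Take a neat model of $f_j$, chosen independently of $\Delta$. Let $(Y_j|\Theta_j)$ be its orbifold base. Stop if $K_{Y_j}+\Theta_j$ is big, or if $Y_j$ is a point. Otherwise put $f_{j+1}=g_{\Theta_j}\circ f_j$, using \ref{geo}.

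The process stops after at most $\dim X$ steps, at a fibration $f$. By \ref{geo}.1, only finitely many fibrations occur as $\Delta$ varies. We choose one ring $R$ for all of them, over which their neat models have tame and neat reductions with the same multiplicities.

Let $M$ be the field of the core of $(X_t|\Delta_t)$, and suppose that $M\subset k(Y_{j,t})$. By \ref{func}.2 and \ref{base}.1, $M$ is of weak general type on $(Y_{j,t}|\Theta_{j,t})$. If the process has not stopped, \ref{geo}.2 gives $M\subset k(Y_{j+1,t})$. By induction, $f_t$ dominates the core.

Bigness specialises, by semicontinuity. So $f_t$ is of general type by \ref{base}.2, and is therefore the core. This holds in particular when $t$ is the inclusion $R\subset\bC$. We have proved the finiteness, and assertions 1 and 2.

Over $\bC$, a fibration of general type on a smooth orbifold is almost holomorphic [Ca07, \S8.4]. So $f$ is a proper smooth morphism from an open subset of $X$ onto an open subset of its base, and $B$ has relative simple normal crossings there. These properties pass to almost all $t$.

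The geometric generic fibre of $f$ is a smooth orbifold, strongly special by Theorem \ref{A}. Apply assertion 1 to it, with the restriction of $B$. Almost all its reductions are strongly special, for all the $\Delta$ whose core is $f$. Remark \ref{rel} gives assertion 3 $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{B}:} The pairs $(X,\lceil\Delta\rceil)$ in question form a bounded family [Kl71, 6.11]. They are the geometric fibres of a family over a scheme $\mathcal H$ of finite type over $\mathbb Z$. We find a bound for assertions 1 and 2 over each closed subset $V\subset\mathcal H$, by noetherian induction. We may assume $V$ irreducible.

If the generic point of $V$ has positive characteristic, that characteristic is a bound. Otherwise, embed the function field of $V$ in $\bC$ and apply \ref{red}. We may take $R$ to contain the ring of an affine open subset of $V$. The image of ${\rm Spec}\,R$ contains a dense open subset of $V$, and assertions 1 and 2 hold at all its geometric points. The induction hypothesis applies to its complement.

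For assertion 3, let $K$ be a generically smooth fibration of general type with special $\bar F$. Let $M$ be the field of the core. Then $K\subset M$, and $M/K$ is separable. So we can write $\omega_M=\omega_K\wedge\theta$, where $\theta$ induces $\omega_{\bar M}$.

Work on the modification which defines $\bar F$. By assertion 1 and \ref{func}.2, $L_M$ controls $M$ there. By (i) and (ii) of \S2.3, its restriction to $\bar F$ is $L_{\bar M}$. So $\bar M$ is a fibration of general type on $\bar F$. It is constant, and $M=K$ $\square$

\section{SMALL CHARACTERISTIC}

Let $p>0$. Both examples rest on the following observation.

\begin{lemma}\label{obs} Let $(X|\Delta)$ be a smooth orbifold which dominates a curve $C$ of genus at least two. Suppose that some $x\in k(C)$ has $dx\neq0$ on $X$, with $\dv_\Delta(dx)$ big. Then the identity is the only generically smooth fibration with special geometric generic fibre.
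\end{lemma}

\pf Let $K$ be such a fibration. Suppose that $x\notin K$. The algebraic closure of $k(C)\bar K$ in $\bar E$ is then the field of a curve of genus at least two. A fibration onto a curve is always separable. This one is of general type on the smooth orbifold $\bar F$, a contradiction.

So $x\in K$, and $dx$ is a $K$-linear combination of the $dt_i$. It has order zero at every good divisor. On the modification which defines $\bar F$, its divisor is big by \ref{mod}, and has no horizontal component. So $\bar F$ is a point $\square$

\subsection{An orbifold surface}

We recall the construction of Raynaud [Ra78] and Mukai [Mu13]. Fix an integer $\ell\geq5$ prime to $p$. Let $C$ be the smooth plane curve $y^{p\ell}-y=x^{p\ell-1}$. Then $\dv(dx)=pD$, where $D=\ell(p\ell-3)\cdot\infty$. Put $\delta=\deg D$.

Let $h$ be a local equation of $D$. The form $d(x/h^p)$ is regular and has no zero. So locally $x=a^p+h^p\xi$, with $a\in k(C)$ and $\xi$ an \'etale coordinate.

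Let $z$ be a new variable. The functions $\zeta=(z-a)/h$ differ by regular affine transformations. They define a $\bP^1$-bundle $\pi:P\to C$, with a section at infinity $\sigma$. We have $x-z^p=h^p\gamma$, where $\gamma=\xi-\zeta^p$. The curve $\Gamma=\{\gamma=0\}$ is smooth and disjoint from $\sigma$. The divisors of $x-z^p$ and of $dx\wedge dz$ give
$$\sigma\sim_\bQ\pi^*D+\tfrac1p\Gamma,\qquad K_P\sim(p+1)\pi^*D-2\sigma.$$
So $\sigma^2=\delta>0$, and $\sigma$ is nef and big. Every combination of $\pi^*D$ and $\Gamma$ with positive coefficients is therefore big.

\medskip
\noindent{\bf Proof of Theorem \ref{C}.2:} Give $P$ the divisor $\Delta=\frac1p\Gamma$. Since $dx=h^pd\gamma$, we have $\dv_\Delta(dx)=p\pi^*D+\frac1p\Gamma$, which is big. But $K_P+\Delta$ has degree $-1$ on the fibres of $\pi$, so the identity is not of general type. Apply \ref{obs} $\square$

\subsection{A variety without boundary}

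Let $q:S\to P$ be the normalised cover $w^\ell=x-z^p$. As $\ell$ divides $D$, it is totally ramified along $\Gamma+\sigma$ and \'etale elsewhere. So $S$ is smooth, and
$$K_S\sim_\bQ q^*\Big(\big(p-\tfrac1\ell\big)\pi^*D+\big(1-\tfrac1\ell-\tfrac1p-\tfrac1{p\ell}\big)\Gamma\Big).$$
Both coefficients are positive, so $S$ is of general type.

Take $N>p\ell$. Let $V$ be the normalisation of the $N$-fold fibre product of $S$ over $C$. It is finite over the $N$-fold fibre product $P^N_C$. An index $i$ denotes pull-back from the $i$-th factor.

\begin{lemma} $V$ has a projective resolution of singularities.
\end{lemma}

\pf In $P^N_C$, consider the divisors $\sigma_i$ and the diagonals $\zeta_i=\zeta_j$. Locally they form a hyperplane arrangement. Blow up its strata in order of increasing dimension. We get a smooth variety $W$, on which the arrangement pulls back to a divisor with simple normal crossing support $B$.

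Locally over $C$, we have $W=C\times W_0$, and $B$ comes from $W_0$. Since $d\gamma_l=d\xi$, the divisor $\Gamma_l+B$ has simple normal crossings for each single index $l$. Along $\Gamma_i\cap\Gamma_l$ we have
$$\gamma_i=\gamma_l+(\zeta_l-\zeta_i)^p.$$
So the ideal $I_{il}=(\gamma_i,\gamma_l)$ is monomial with respect to $\Gamma_l+B$.

Let $W'$ be the normalised blow-up of the product of all the $I_{ij}$. At a point $w'\in W'$, the $\gamma_i$ are totally ordered by divisibility. Choose $l$ such that all of them divide $\gamma_l$.

The normalised blow-up $W_l$ of $\prod_iI_{il}$ is toroidal. At the image of $w'$ in $W_l$, each $\gamma_i$ generates $I_{il}$, and so is a monomial up to a unit. Hence all the $I_{ij}$ are monomial there. This shows that $W'$ is toroidal without self-intersection, its boundary being the inverse image of $B+\sum\Gamma_i$.

The normalisation of $W'$ in $k(V)$ is a Kummer cover of degree prime to $p$, \'etale off the boundary. It is therefore toroidal without self-intersection. Such a variety has a projective resolution in every characteristic [KKMS73, Chapter II] $\square$

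\medskip
\noindent{\bf Proof of Theorem \ref{C}.1:} Let $X\to V$ be a projective resolution. The divisor $K_V$ is the pull-back of
$$K_{P^N_C}+\big(1-\tfrac1\ell\big)\sum_i(\Gamma_i+\sigma_i).$$
The intersection of this class with the product of nef classes $\sigma_1\cdots\sigma_N$ is $(p-N/\ell)\delta$, which is negative. So $\kappa(X)=-\infty$, as in [CEKZ21, \S2].

The $N$ projections $X\to S$ are separable fibrations of general type. Their fields generate $k(X)$, so only the identity dominates all of them. It is not of general type. This proves the second statement.

On $S$, we have $\dv(dx)\geq q^*(p\pi^*D+(1-\frac1\ell)\Gamma)$. On $X$, the divisor of $dx$ is at least the pull-back of this divisor from each factor, hence at least the average of these pull-backs. Up to $\bQ$-linear equivalence, it thus exceeds a positive multiple of the big divisor $\sum\sigma_i$. Lemma \ref{obs} gives the first statement $\square$

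\begin{re} Allowing singular generic fibres does not restore Campana's statement in all characteristics, since uniqueness then fails. On $S$, both the identity and $S\to C$ are of general type. Their normalised geometric generic fibres are a point and $\bP^1$.
\end{re}

\section{QUESTIONS}

The surface of Theorem \ref{C}.2 has the non-integral multiplicity $p/(p-1)$. The dimension of the variety of Theorem \ref{C}.1 grows with $p$. We have not settled the following two questions.

\begin{question} If the multiplicities are integral, can the bound of Theorem \ref{B} be chosen to depend only on $n$?
\end{question}

\begin{question} Is the core of a smooth orbifold almost holomorphic in every characteristic?
\end{question}

\section{BIBLIOGRAPHY}
\parindent=0pt \parskip=4pt

[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan. Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23 (2010).

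[BDPP13] S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013).

[Bi12] C. Birkar. Existence of log canonical flips and a special LMMP. Publ. Math. IH\'ES 115 (2012).

[BJR26] F. Bartsch, A. Javanpeykar, E. Rousseau. The theorem of Maehara--Severi for maps of general type. arXiv:2602.02314.

[Ca04] F. Campana. Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004).

[Ca07] F. Campana. Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes. arXiv:0705.0737 (whose numbering we follow); J. Inst. Math. Jussieu 10 (2011).

[CEKZ21] P. Cascini, S. Ejiri, J. Koll\'ar, L. Zhang. Subadditivity of Kodaira dimension does not hold in positive characteristic. Comment. Math. Helv. 96 (2021); arXiv:2003.13206.

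[CP19] F. Campana, M. P\u aun. Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES 129 (2019); arXiv:1508.02456.

[Gr61] A. Grothendieck. Les sch\'emas de Hilbert. S\'eminaire Bourbaki, expos\'e 221 (1961).

[HJL26] Z. Hu, Y. Ji, K. Liu. Log abundance via pluricanonical nonvanishing. arXiv:2612.25116.

[JW21] L. Ji, J. Waldron. Structure of geometrically non-reduced varieties. Trans. Amer. Math. Soc. 374 (2021).

[KKMS73] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat. Toroidal embeddings I. LNM 339 (1973).

[Kl71] S. Kleiman. Les th\'eor\`emes de finitude pour le foncteur de Picard. SGA 6, expos\'e XIII. LNM 225 (1971).

[Ko95] J. Koll\'ar. Nonrational hypersurfaces. J. Amer. Math. Soc. 8 (1995).

[Lu02] S. Lu. A refined Kodaira dimension and its canonical fibration. arXiv:math/0211029.

[Mu13] S. Mukai. Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics. Kyoto J. Math. 53 (2013).

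[OAI26a] OpenAI. Orbifold and logarithmic Iitaka subadditivity. Preprint, September 2026, github.com/openai/math.

[OAI26b] OpenAI. Log abundance in characteristic zero. Preprint, September 2026, same repository.

[OAI26c] OpenAI. Minimal models and Mori fibre spaces for generalized log canonical $\bQ$-pairs. Preprint, September 2026, same repository.

[Ra78] M. Raynaud. Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$. In: C. P. Ramanujam, a tribute. Springer (1978).

[SC11] V. Shokurov, S. R. Choi. Geography of log models: theory and applications. Cent. Eur. J. Math. 9 (2011).

[Sh10] M. Shen. Foliations and rational connectedness in positive characteristic. J. Algebraic Geom. 19 (2010).

\end{document}
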